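# Exact thresholding rates for functions with edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curvelets approximate planar images with smooth edges with squared error about $N^{-2}$. Whether some other frame does better on smoother edges has been an open problem. We prove that thresholding in a fixed frame never does, even for discs. We then determine the optimal decay of frame coefficients for $C^\beta$ cartoons, including the exact power of the logarithm, for every $\beta>1$ and in every dimension $d\ge2$. For planar $C^2$ cartoons the answer is $N^{-2}\log N$. In all cases an orthonormal basis attains the optimum.

## 1. The problem and the results

Let $d\ge2$ and $\beta>1$. As in [GKKS], $C^\beta$ means $C^{k,\beta-k}$ with $k=\lceil\beta\rceil-1$. Fix a large constant $R_0$. The *cartoon class* $\mathcal E^\beta$ consists of the functions $f=g_0+g_1\mathbf 1_\Omega$ on $\mathbb R^d$ such that:

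- each $g_i$ is supported in $B(0,R_0)$ and has $C^\beta$ norm at most $R_0$;
- in each ball of radius $1/R_0$ centred on $\partial\Omega$, the set $\Omega$ agrees, after a rigid motion, with the subgraph of a function of $C^\beta$ norm at most $R_0$.

For a sequence $c$ and a frame $\Phi=(\phi_n)$ of $L^2(\mathbb R^d)$, put
$$\tau_N(c)=\inf_{|S|\le N}\sum_{n\notin S}|c_n|^2,\qquad \tau_N(f,\Phi)=\tau_N\big((\langle f,\phi_n\rangle)_n\big).$$
For an orthonormal basis this is the squared error of best $N$-term approximation. For a frame it bounds, up to a constant, the squared error of *thresholding*: keeping the $N$ largest coefficients and synthesizing with a dual frame.

### Previous results

In the plane, adaptive methods reach the squared error $N^{-\beta}$ [LM], and this exponent is optimal under polynomial-depth search [Do]. The best bounds I know for fixed frames are below, next to the rates proved here.

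| Case | Best previous upper bound | Exact rate |
|---|---|---|
| $d=2,\ \beta<2$ | $N^{-\beta}(\log N)^{\beta+1}$ [GKKS] | $N^{-\beta}(\log N)^{(\beta+1)/2}$ |
| $d=2,\ \beta=2$ | $N^{-2}(\log N)^2$ [KL], improving $(\log N)^3$ [CD] | $N^{-2}\log N$ |
| $d=2,\ \beta>2$ | as for $\beta=2$ | $N^{-2}$ |
| $d=3,\ \beta<2$ | $N^{-\beta/2+t(\beta)}$, with a loss $t(\beta)<0.04$ [KLL] | $N^{-\beta/2}$ |
| $d=3,\ \beta\ge2$ | $N^{-1}(\log N)^2$ [GL, KLL] | $N^{-1}$ |

Kashin [Ka2] proved that no orthogonal system beats $N^{-2}$ on the class of all convex subsets of a square. For smooth edges, Schäfer [Sch] proved that $\alpha$-curvelets and related systems cannot beat $N^{-2}$. He stated the general problem: "no frame construction is known where a nonadaptive approximation scheme can break this $N^{-2}$ barrier and the quest for such frames remains open."

I know of no earlier proof that every frame must lose a logarithm, and of no earlier orthonormal basis attaining the curvelet exponent.

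### New results

Given Bessel sequences $(\phi_n)$ and $(\tilde\phi_n)$ in $L^2(\mathbb R^d)$, define
$$e_N(f)=\inf\Big\{\big\|f-\sum_{n\in S}w_n\langle f,\phi_n\rangle\tilde\phi_n\big\|_2:\ |S|\le N,\ |w_n|\le1\Big\}.$$
This covers every frame, every dual frame, and every rule for selecting and shrinking coefficients.

**Theorem 1.** Let $\mathcal P=\{(x,r):|x|\le1,\ 1\le r\le2\}$. For all $N\ge1$ and $\varepsilon>0$,
$$\big|\{(x,r)\in\mathcal P:\ e_N(\mathbf 1_{B(x,r)})\le\varepsilon N^{-1/(d-1)}\}\big|\le C\varepsilon^{(d-1)/(d+2)},$$
where $C$ depends only on $d$ and the Bessel bounds.

In particular, $\sup_{\mathcal P}e_N^2\ge cN^{-2/(d-1)}$ for all $N$. By Fatou's lemma, the balls in $\mathcal P$ with $e_N^2=o(N^{-2/(d-1)})$ form a null set.

Put $b=\min(\beta,2)$ and
$$\Gamma(N)=N^{-b/(d-1)}(\log N)^\gamma,\qquad
\gamma=\begin{cases}(\beta+1)/2,&d=2,\ \beta<2,\\ 1,&d=2,\ \beta=2,\\ 0,&\text{otherwise.}\end{cases}$$

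**Theorem 2.**

(a) There is a Parseval frame of curvelets, and also an orthonormal basis of $L^2(\mathbb R^d)$, for which $\sup_{f\in\mathcal E^\beta}\tau_N(f,\Phi)\le C\,\Gamma(N)$ for all $N\ge2$.

(b) Every frame $\Phi$ satisfies
$$\limsup_{N\to\infty}\ \Gamma(N)^{-1}\sup_{f\in\mathcal E^\beta}\tau_N(f,\Phi)>0.$$
If $\gamma=0$, the same holds with $\liminf$.

**Scope.** Theorem 1 cannot hold with unrestricted coefficients, since any countable dictionary, rescaled and added to an orthonormal basis, gives a frame. The logarithmic lower bounds concern $\tau_N$, and hence best approximation in orthonormal or Riesz bases. For redundant frames I do not exclude a logarithmic gain from cancellation in the synthesis. The basis in (a) mixes scales and is not itself a curvelet system.

**Method.** From [GKKS], which builds on [CD], we take the idea of treating the anisotropy of the frame as a parameter and analysing edge fragments by finite differences and the Radon transform. We tune the anisotropy at the logarithmic level. We then invert the Radon analysis to show that every frame faces the same trade-off. Theorem 1 uses the fact that the coefficients of a ball behave like solutions of the wave equation in its centre and radius.

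We use three elementary facts. The second is Stechkin's inequality, valid for $0<p\le2$.
$$\tau_{N+N'}(c+c')^{1/2}\le\tau_N(c)^{1/2}+\tau_{N'}(c')^{1/2},\tag{1}$$
$$\tau_N(c)^{1/2}\le N^{1/2-1/p}\|c\|_p,\tag{2}$$
$$\sum_n\min(|c_n|^2,\epsilon^2)\le N\epsilon^2+\tau_N(c).\tag{3}$$
Auxiliary notation is local to each section.

## 2. Proof of Theorem 1

Let $0<\vartheta<1/d$, and put
$$\frac1q=\frac12-\vartheta,\qquad \frac1p=\frac12+\frac1q=1-\vartheta,\qquad s=\frac{d+1}2(1-\vartheta).$$
The non-endpoint Strichartz estimate for the wave equation (see [KT]) states that
$$\|e^{\pm2\pi ir|D|}v\|_{L^a_rL^q_x}\lesssim\|v\|_{H^{(d+1)\vartheta/2}},\qquad \frac1a=\frac{(d-1)\vartheta}2<\frac12.$$

For $r\in[1,2]$ and $|\xi|\ge1$, Bessel asymptotics write $\widehat{\mathbf 1_{B(0,r)}}(\xi)$ as a finite sum of terms $c(r)|\xi|^{-(d+1)/2-j}e^{\pm2\pi ir|\xi|}$, with $j\ge0$ and $c$ bounded, plus $O(|\xi|^{-2d})$. Let $\mathcal Av(x,r)=\int_{B(x,r)}v$. Then, on $1\le r\le 2$,
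$$\|\mathcal Av\|_{L^\infty_rL^2_x}\lesssim\|v\|_{H^{-(d+1)/2}},\qquad \|\mathcal Av\|_{L^2_rL^q_x}\lesssim\|v\|_{H^{-s}}.\tag{4}$$
The first bound is Plancherel's theorem. For the second, apply Strichartz to the oscillating terms, and Sobolev embedding to the remainder and the low frequencies.

Let $P_\mu$, $\mu=1,2,4,\dots$, be Littlewood–Paley operators with nonnegative radial symbols $p_\mu$ summing to $1$. Write $f=\mathbf 1_{B(x,r)}$. The leading Bessel term gives, for large dyadic $\lambda$,
$$\|P_\lambda f\|_2^2\le\langle f,P_\lambda f\rangle\asymp\lambda^{-1}.\tag{5}$$

Take $\kappa\in C_c^\infty$ equal to $1$ on $B(0,3)$. On $\mathcal P$ define
$$a_{n,\mu}=|\langle P_\mu f,\phi_n\rangle|=|\mathcal A(\kappa P_\mu\phi_n)|,\qquad b_n=|\langle P_\lambda f,\tilde\phi_n\rangle|=|\mathcal A(\kappa P_\lambda\tilde\phi_n)|.$$
For fixed $t\ge0$, the operator $\kappa P_\mu:L^2\to H^{-t}$ has norm $O(\mu^{-t})$. Its squared Hilbert–Schmidt norm is
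$$\iint\langle\xi\rangle^{-2t}|\hat\kappa(\xi-\eta)|^2p_\mu(\eta)^2\,d\xi\,d\eta\lesssim\mu^{d-2t}.$$
A Bessel sequence satisfies $\sum_n\|T\phi_n\|^2\lesssim\|T\|_{HS}^2$. So (4) gives
$$\Big(\sum_n\|a_{n,\mu}\|_{L^2_rL^q_x}^2\Big)^{1/2}\lesssim\mu^{d/2-s},\qquad\Big(\sum_n\|b_n\|^q_{L^\infty_rL^2_x}\Big)^{1/q}\lesssim\lambda^{d/q-(d+1)/2}.$$
The second bound interpolates between the $\ell^2$ and $\ell^\infty$ bounds.

Let $\Xi_\mu=\sup_{|S|\le N}\sum_{n\in S}a_{n,\mu}b_n$. Hölder's inequality, in $n$ and in $(x,r)$, yields
$$\int_{\mathcal P}\Xi_\mu\lesssim N^\vartheta\Big(\sum_n\|a_{n,\mu}b_n\|_{L^p(\mathcal P)}^p\Big)^{1/p}\lesssim\lambda^{-1}\big(N\lambda^{-(d-1)/2}\big)^\vartheta\Big(\frac\mu\lambda\Big)^{((d+1)\vartheta-1)/2}.$$
Use $\vartheta=2/(2d+1)$ for $\mu\le\lambda$ and $\vartheta=1/(d+2)$ for $\mu>\lambda$. Both sums over $\mu$ are geometric. Hence, if $N\le\lambda^{(d-1)/2}$,
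$$\int_{\mathcal P}\sum_\mu\Xi_\mu\lesssim\lambda^{-1}\big(N\lambda^{-(d-1)/2}\big)^{1/(d+2)}.\tag{6}$$

Every approximant $g$ in the definition of $e_N$ satisfies $|\langle g,P_\lambda f\rangle|\le\sum_\mu\Xi_\mu$. By (5), there is $c>0$ such that $e_N(f)\le c\lambda^{-1/2}$ forces $\sum_\mu\Xi_\mu\gtrsim\lambda^{-1}$.

We may assume $\varepsilon$ is small. Take the largest dyadic $\lambda$ with $c\lambda^{-1/2}\ge\varepsilon N^{-1/(d-1)}$. Then $N\lambda^{-(d-1)/2}\asymp\varepsilon^{d-1}$, and Markov's inequality applied to (6) finishes the proof. ∎

## 3. An optimal Parseval frame

### 3.1 Construction

In this section $m=d-1$. For dyadic $\lambda\ge2$ put
$$\delta=(\log_2\lambda)^{-\gamma},\qquad A=(\lambda/\delta)^{1/b}.$$
The elements at scale $\lambda$ will have thickness $1/\lambda$ and length $1/A$. For $\gamma=0$ this is the scaling of [GKKS] with $\alpha=1/b$. For $\gamma>0$ the elements are logarithmically shorter.

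Fix a dyadic $\lambda_0$ such that $A\le\lambda/(10d)$ for $\lambda\ge\lambda_0$. Take smooth real radial windows with $\chi_0(\xi)^2+\sum_{\lambda\ge\lambda_0}W(|\xi|/\lambda)^2=1$ and $\operatorname{supp}W\subset[1/2,2]$. At each scale choose a maximal $(A/\lambda)$-separated set of unit vectors $\nu$. Let $V\ge0$ be smooth, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Put
$$V_\nu(\xi)=V\Big(\frac\lambda A\Big(\frac\xi{|\xi|}-\nu\Big)\Big),\qquad\chi_{\lambda,\nu}(\xi)=W(|\xi|/\lambda)\frac{V_\nu(\xi)}{(\sum_{\nu'}V_{\nu'}(\xi)^2)^{1/2}}.$$

Let $T=T_{\lambda,\nu}$ act as multiplication by $\lambda$ on $\mathbb R\nu$ and by $A$ on $\nu^\perp$. The functions $\chi_{\lambda,\nu}\circ T$ are supported in $B(0,5)$, have uniformly bounded derivatives of each order, and have $L^2$ norm $\asymp1$. For $k\in\frac1{10}\mathbb Z^d$ define
$$\hat\psi_{\lambda,\nu,k}(\xi)=10^{-d/2}(\det T)^{-1/2}\chi_{\lambda,\nu}(\xi)e^{-2\pi ik\cdot T^{-1}\xi}.$$
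Treat $\chi_0$ in the same way, as one extra coarse scale with $T=\lambda_0I$. Fourier series on $[-5,5]^d$ show that this system is a Parseval frame. For every $R$,
$$|\psi_{\lambda,\nu,k}(x)|\lesssim_R(\det T)^{1/2}(1+|Tx-k|)^{-R}.\tag{7}$$
It suffices to prove $\tau_{CN}\lesssim\Gamma(N)$ for large $N$.

### 3.2 Reductions

**Coarse scales.** Let $\Lambda=N^{1/d}$. At each scale $\lambda\le\Lambda$, keep the indices with $|T^{-1}k|\le2R_0(\Lambda/\lambda)^{1/2}$. There are $O((\lambda\Lambda)^{d/2})$ of them, hence $O(N)$ in total. For the other indices, $|Tx-k|\gtrsim\Lambda^{1/2}$ on $\operatorname{supp}f$, because $A\ge\lambda^{1/2}$. By (7) they contribute $O(N^{-10})$. So only scales $\lambda>\Lambda$ remain.

**Finite differences.** Write $\Delta_hv=v(\cdot+h)-v$. As in [GKKS], Plancherel's theorem gives
$$\|\hat v\|_{L^2(|\eta_j|\asymp K)}\lesssim\|\Delta^n_{te_j}v\|_2,\qquad t=c/K,\tag{8}$$
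for a small constant $c$ and any fixed $n$. Consequently, for $v$ supported in a fixed ball,
$$\|\hat v\|_{L^2(1+|\eta|\asymp K)}\lesssim K^{-s}\|v\|_{C^s}.\tag{9}$$
So a $C^b$ function supported in a fixed ball contributes $O(\Lambda^{-2b})$ at scales above $\Lambda$. This is $O(\Gamma(N))$, since $2/d\ge1/m$.

**Graphs.** A partition of unity splits $f$ into $O(1)$ smooth pieces and $O(1)$ pieces $g\mathbf 1_\Omega$ near whose support the outer normal is almost constant. For a piece of the second kind, choose orthonormal coordinates in which that normal is close to $(1,\dots,1)/\sqrt d$. Then $\Omega$ is locally a subgraph in every coordinate direction, and every $\nu$ has a coordinate of modulus at least $d^{-1/2}$.

By (1) it therefore suffices to treat
$$f=g\,\mathbf 1_{\{x_d<E(x')\}}$$
and only the directions with $|\nu_d|\ge d^{-1/2}$. Here $g$ and $E$ have bounded $C^\beta$ norms and are supported in fixed balls. On the corresponding windows $|\xi_d|\asymp\lambda$. The orientation of the lattice of $k$'s plays no role below.

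### 3.3 One scale

In general, put $\sigma(L)=1$. When $d=b=2$, put instead
$$\sigma(L)=L^{-1}+a(AL),\qquad a(M)^2=\int|\widehat{E''}(\xi)|^2\min\Big(\frac{|\xi|}M,\frac M{|\xi|}\Big)^2d\xi.$$
In both cases $\sigma\lesssim1$ on $[1,\infty)$, and $\sigma(K)\le\max(K/L,L/K)\,\sigma(L)$. Define
$$\varrho(L)=\lambda^{-1/2}\big(L^{-5}+\delta L^{-b}\sigma(L)\big).$$

**Proposition 3.** The coefficient sequence at scale $\lambda$ splits as $c'+c''$, where $\|c''\|_2\lesssim\lambda^{-b}$, $\|c'\|_2\lesssim\lambda^{-1/2}$, and
$$\tau_{2A^mL^d}(c')\lesssim\varrho(L)^2\qquad(L\ge1).$$

*Proof. Step 1: reduction to measures on the edge.* For $i=0,1$, let $h_i(x')=\partial_d^ig(x',E(x'))$, which is bounded in $C^{b-i}$. Let $\mu_i$ be the push-forward of $h_i\,dx'$ to the graph of $E$. Put $u=(\partial_dg-h_1)\mathbf 1_{\{x_d<E\}}$. Then $\partial_df=-\mu_0+h_1\mathbf 1_{\{x_d<E\}}+u$, so for $\xi_d\ne0$,
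$$\hat f=-\frac{\hat\mu_0}{2\pi i\xi_d}-\frac{\hat\mu_1}{(2\pi i\xi_d)^2}+\frac{\hat u}{2\pi i\xi_d}.$$
For $0<t\le1$, the function $\Delta_{te_d}u$ is $O(t^{b-1})$ and is supported in a fixed ball. By (8), the last term gives a sequence $c''$ of norm $O(\lambda^{-b})$.

Each of the other two terms gives a sequence
$$c_{\nu,k}=(\det T)^{1/2}\int\hat\mu(T\zeta)\,\tilde\chi_\nu(\zeta)\,e^{2\pi ik\cdot\zeta}\,d\zeta.\tag{10}$$
Here $\mu$ is the push-forward of $\lambda^{-1}h\,dx'$, with $h=h_0$ or $h=\lambda^{-1}h_1$. The function $\tilde\chi_\nu$ has the same support and derivative bounds as $\chi_{\lambda,\nu}\circ T$. We treat these two sequences separately.

*Step 2: edge fragments.* Take $\omega\in C_c^\infty(\mathbb R^m)$ whose integer translates sum to $1$. For $z\in A^{-1}\mathbb Z^m$, let $\mu_z=\omega(A(x'-z))\mu$. Only $O(A^m)$ points $z$ matter. Put $x_z=(z,E(z))$ and
$$r_z(y)=\lambda\big(E(z+y/A)-E(z)-\nabla E(z)\cdot y/A\big),\qquad B_z\xi=\Big(\frac{\xi'+\xi_d\nabla E(z)}A,\frac{\xi_d}\lambda\Big).$$
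On any fixed ball, $\|r_z\|_{C^b}\lesssim\lambda A^{-b}=\delta\le1$. A change of variables gives $\hat\mu_z(\xi)=\lambda^{-1}A^{-m}e^{-2\pi ix_z\cdot\xi}U_z(B_z\xi)$, where
$$U_z(\eta)=\int\omega(y)h(z+y/A)\,e^{-2\pi i(\eta'\cdot y+\eta_dr_z(y))}\,dy.$$
We claim that for $1\le K\lesssim\lambda/A$ and $|\alpha|\le4d$,
$$\lambda^{-1}A^{-m}\sum_z\int_{1+|\eta'|\asymp K,\ |\eta_d|\le2}|\partial^\alpha U_z|^2\,d\eta\lesssim\varrho(K)^2.\tag{11}$$

Fix $\eta_d$. Up to a constant, $\partial^\alpha U_z$ is the Fourier transform of
$$y^{\alpha'}\omega(y)\,h(z+y/A)\,\Theta(r_z(y)),\qquad\Theta(r)=r^{\alpha_d}e^{-2\pi i\eta_dr}.$$
Replace $h(z+y/A)$ by its Taylor polynomial at $y=0$, of degree $1$ for $h_0$ and degree $0$ for $\lambda^{-1}h_1$. The error is $O(A^{-b})$ in $C^b$ in the first case, and $O(\lambda^{-1}A^{1-b})$ in $C^{b-1}$ in the second. By (9) and $AK\lesssim\lambda$, its Fourier transform has $L^2$ norm $O((AK)^{-b})=O(\delta K^{-b}/\lambda)$ on the region. This is admissible because $1/\lambda\lesssim\sigma(K)$.

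What remains is $w\Theta(0)+v$, where $w$ is bounded in $C_c^\infty$ and $v=w\cdot(\Theta(r_z)-\Theta(0))$. Since $\|v\|_{C^b}\lesssim\delta$, (9) bounds the two contributions by $K^{-5}$ and $\delta K^{-b}$. This proves (11) when $\sigma=1$, and in all cases when $K=O(1)$.

Now let $d=b=2$ and let $K$ be large. We have $v'=w'\cdot(\Theta(r_z)-\Theta(0))+w\Theta'(r_z)r_z'$. The first term is $O(\delta)$ in $C^2$, the factor $w\Theta'(r_z)$ is bounded in $C^2$, and $r_z'$ is $O(\delta)$ in the Lipschitz norm. The product rule for differences gives
$$|\Delta_t^2v'|\lesssim(\delta t^2+|\Delta_t^2r_z'|)\mathbf 1_{[-C,C]}.$$
By rescaling and Plancherel,
$$A^{-1}\sum_z\int_{-C}^C|\Delta_t^2r_z'|^2\lesssim(\lambda/A)^2\|\Delta^2_{t/A}E'\|_2^2\lesssim\delta^2t^2a(A/t)^2.$$
Apply (8) to $v'$ with $t=c/K$. The mean square over $z$ of $\|\hat v\|_{L^2(|\eta'|\asymp K)}$ is then $O(\delta^2K^{-4}\sigma(K)^2)$. This proves (11).

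*Step 3: localization of the coefficients.* Say that $(z,\nu)$ has *type* $K\in\{1,2,4,\dots\}$ if
$$K\le1+(\lambda/A)\,|\nu'+\nu_d\nabla E(z)|<2K.$$
Then $K\lesssim\lambda/A$, and the following hold.

- For each $z$, only $O(K^m)$ directions have type $K$. Indeed, they lie within $O(KA/\lambda)$ of the normal line.
- $B_z$ maps $\operatorname{supp}\chi_{\lambda,\nu}$ into a region as in (11), since $\xi=|\xi|\nu+O(A)$ on that support.
- $|B_zT\nu|\lesssim K$, and $|B_zTe|\lesssim1$ for unit vectors $e\perp\nu$.

Let $c^z_{\nu,k}$ be (10) with $\mu_z$ in place of $\mu$. For $y=k-Tx_z$, let $y^\perp$ be its component orthogonal to $\nu$, and put
$$Q=Q^z_{\nu,k}=1+|y^\perp|+|y\cdot\nu|/K.$$
Integrate by parts up to $4d$ times, using $K^{-1}\partial_\nu$ and derivatives along $\nu^\perp$, and apply Parseval's identity in $k$. Since $\det B_z=\lambda^{-1}A^{-m}$ and the windows overlap boundedly, (11) gives
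$$\sum_{(z,\nu)\text{ of type }K}\ \sum_kQ^{8d}|c^z_{\nu,k}|^2\lesssim\varrho(K)^2.\tag{12}$$

Let $c^{(K)}_{\nu,k}$ be the sum of $c^z_{\nu,k}$ over those $z$ for which $(z,\nu)$ has type $K$. Since $\lambda/K\gtrsim A$, we have $Q\gtrsim1+A|T^{-1}k-x_z|$, so $\sum_zQ^{-8d}\lesssim1$. Also $\sum_kQ^{-8d/7}\lesssim K$, so the sum of $Q^{-8d/7}$ over all triples of type $K$ is $O(A^mK^d)$. By Cauchy–Schwarz and Hölder respectively, (12) yields
$$\|c^{(K)}\|_2\lesssim\varrho(K),\qquad\|c^{(K)}\|_{1/4}\lesssim(A^mK^d)^{7/2}\varrho(K).$$

Apply (2) with $p=1/4$ to $\sum_{K\le L}c^{(K)}$. This gives
$$\tau_{A^mL^d}(c)^{1/2}\lesssim\Big(\sum_{K\le L}\big[(K/L)^{7d/2}\varrho(K)\big]^{1/4}\Big)^4+\sum_{K>L}\varrho(K).$$
We have $\varrho(K)\le(L/K)^5\varrho(L)$ for $K\le L$, and $\varrho(K)\le(L/K)\varrho(L)$ for $K\ge L$. So the right side is $O(\varrho(L))$. Likewise $\|c\|_2\lesssim\varrho(1)\lesssim\lambda^{-1/2}$. ∎

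### 3.4 Summing over scales

Let $\lambda_*$ be the largest scale with $A^m\le N$. Then $\lambda_*^{-1}\asymp\Gamma(N)$. Discard $c''$ at all scales above $\Lambda$, and $c'$ at all scales above $\lambda_*$. This costs $O(\Gamma(N))$. It remains to choose $L$ for each $\lambda$ with $\Lambda<\lambda\le\lambda_*$.

**Case $\gamma=0$.** Here $\varrho(L)^2\lesssim\lambda^{-1}L^{-s}$ for some $s>bd/m$.

- If $d\ge3$, take $s=2b$.
- If $d=2$ and $\beta>2$, then $E''$ is bounded in $H^\eta$ for some $\eta\in(0,1)$. Hence $a(M)\lesssim M^{-\eta}$, and we take $s=4+2\eta$.

Choose $L=(\lambda_*/\lambda)^\theta$ with $1/s<\theta<m/(bd)$. Geometric summation gives $\sum A^mL^d\lesssim N$ and $\sum\varrho(L)^2\lesssim\lambda_*^{-1}$.

**Case $d=2$, $\beta\le2$.** Choose $L$ so that
$$AL^2=n_\lambda:=\max\big(N/\log N,\ \sqrt{NA}\big).$$
There are $O(\log N)$ scales, and $\delta\asymp(\log N)^{-\gamma}$ on all of them. Thus $\sum n_\lambda\lesssim N$. Using $\lambda=\delta A^\beta$ and $L\ge(N/A)^{1/4}$, we get
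$$\varrho(L)^2\lesssim\delta^{-1}A^{-\beta}(A/N)^{5/2}+\delta\,(N/\log N)^{-\beta}\sigma(L)^2.$$
The first terms sum to $O(\Gamma(N))$.

If $\beta<2$, the second terms sum to $O(N^{-\beta}(\log N)^{\beta+1-\gamma})=O(\Gamma(N))$.

If $\beta=2$, the numbers $AL=\sqrt{An_\lambda}$ grow by a factor at least $2^{1/4}$ from one scale to the next. Hence $\sum_\lambda a(AL)^2\lesssim\|E''\|_2^2\lesssim1$. Also $\sum_\lambda L^{-2}\lesssim1$. So the second terms sum to $O(N^{-2}\log N)$.

This proves Theorem 2(a) for the frame.

## 4. An optimal orthonormal basis

We use the shifting trick of Pełczyński's decomposition method (the "Eilenberg swindle").

Call a matrix *sparse* if its rows and columns are uniformly bounded in $\ell^{1/4}$. Sparse matrices are closed under sums, products and adjoints. They act boundedly on $\ell^{1/4}$ and, by Schur's test, on $\ell^2$.

Write the frame as $(\psi_i)_{i\in I}$, with analysis isometry $V:L^2\to\ell^2(I)$. Its Gram matrix $VV^*$ is sparse. Indeed, each window meets $O(1)$ others. For two windows that meet, $T^{-1}T'$ and its inverse are bounded, and integration by parts gives
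$$|\langle\psi_{\lambda,\nu,k},\psi_{\lambda',\nu',k'}\rangle|\lesssim_R(1+|k-TT'^{-1}k'|)^{-R}.$$

Choose one frame element from every third scale. These elements have disjoint Fourier supports and norms $\asymp1$. Normalize them, and index the resulting infinite orthonormal system as $(u_{j,i})_{j\ge1,\,i\in I}$. Let $H$ be its orthogonal complement in $L^2$.

The matrix $Y_{(j,i),i'}=\langle\psi_{i'},u_{j,i}\rangle$ is sparse. Hence so is $\Pi=VV^*-Y^*Y$, which is the orthogonal projection onto $VH$. Put
$$x_0=\Pi Vf,\qquad x_j=(\langle f,u_{j,i}\rangle)_{i\in I}\quad(j\ge1).$$
The map $f\mapsto(x_0,x_1,\dots)$ is unitary onto $\operatorname{ran}\Pi\oplus\ell^2(I)\oplus\ell^2(I)\oplus\cdots$. Now set
$$y_j=\Pi x_{j-1}+(1-\Pi)x_j\qquad(j\ge1).$$
This map preserves norms. It is onto $\ell^2(\mathbb N\times I)$, with inverse $x_0=\Pi y_1$, $x_j=(1-\Pi)y_j+\Pi y_{j+1}$.

So $f\mapsto y$ is unitary, and is therefore the coefficient map of an orthonormal basis. Since $(x_j)_{j\ge1}=YVf$, we have $y=MVf$ for a sparse matrix $M$.

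Let $f\in\mathcal E^\beta$ and $c=Vf$, and let $c^\circ$ retain the $N$ largest entries of $c$. Apply Hölder's inequality on dyadic blocks of the decreasing rearrangement of $c$, together with Section 3. This gives $\|c^\circ\|_{1/4}\lesssim N^{7/2}\Gamma(N)^{1/2}$. By (1) and (2),
$$\tau_N(Mc)^{1/2}\le N^{-7/2}\|Mc^\circ\|_{1/4}+\|M(c-c^\circ)\|_2\lesssim\Gamma(N)^{1/2}.$$
This completes the proof of Theorem 2(a). ∎

## 5. Proof of Theorem 2(b)

Fix a frame $(\phi_n)$. Constants may depend on its bounds. Fix a real $g\in C_c^\infty(B(0,1))$ with $g(0)\ne0$ and $\|g\|_{C^\beta}\le1$.

For independent random signs $\sigma_j$ and complex numbers $c,y_j$,
$$\mathbb E\min\Big(\big|c+\sum_j\sigma_jy_j\big|^2,\epsilon^2\Big)\gtrsim\min\Big(\sum_j|y_j|^2,\epsilon^2\Big).\tag{13}$$
This follows from the Paley–Zygmund inequality. Indeed, $Z=c+\sum\sigma_jy_j$ satisfies $\mathbb E|Z|^2\ge\sum|y_j|^2$ and $\mathbb E|Z|^4\le3(\mathbb E|Z|^2)^2$.

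### 5.1 The case $\gamma=0$

If $\beta\ge2$, apply Theorem 1 with the canonical dual frame, for which $e_N(f)^2\lesssim\tau_N(f,\Phi)$.

If $\beta<2$, we use the hypercube argument of Kashin [Ka1] and Donoho [Do]. Near the origin, place $\asymp M^{d-1}$ disjoint bumps of width $1/M$ and height $cM^{-\beta}$. Let $E$ be their sum with random signs. Then
$$g\mathbf 1_{\{x_d<E\}}=f^0+\sum_j\sigma_ju_j,$$
where the $u_j$ have disjoint supports and $\|u_j\|_2^2\asymp\epsilon^2:=M^{-\beta-(d-1)}$.

For each $n$ we have $\sum_j|\langle u_j,\phi_n\rangle|^2\lesssim\epsilon^2$. So (3), (13) and the lower frame bound give $N\epsilon^2+\mathbb E\tau_N\gtrsim M^{d-1}\epsilon^2$. Taking $M^{d-1}=CN$ with $C$ large yields $\mathbb E\tau_N\gtrsim N^{-\beta/(d-1)}$.

### 5.2 The logarithm: set-up

Now let $d=2$ and $1<\beta\le2$. For large $N$ put
$$D=\max\Big(1,\ \max_{1\le n\le N}n^\beta\sup_{f\in\mathcal E^\beta}\tau_n(f,\Phi)\Big).$$
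We prove that $D\gtrsim(\log N)^\gamma$, which implies the theorem. We may assume $D\le(\log N)^2$.

The proof is an uncertainty principle in the spirit of Donoho and Stark. Frame elements that capture straight edges efficiently must give many small coefficients on rough edges.

Let $\kappa=(\beta+1)/(2\beta)$. Fix $\eta>0$ with $\kappa+\eta<1$ and $\beta(\kappa-\eta)>1+\eta$. Let $q$ be a large multiple of $4$, fixed in §5.5.

- A *scale* is a dyadic $\lambda\in[N,N^{1+\eta}]$. For each scale put $A=(D\lambda)^{1/\beta}$.
- A *level* is a power $M$ of $q$ in $[N^{\kappa-\eta},N^{\kappa+\eta}]$. There are $J\asymp\log N$ levels.

As $N\to\infty$, uniformly over all scales and levels,
$$A/N\to0,\qquad M/\lambda\to0,\qquad\lambda M^{-\beta}\to0.\tag{14}$$

Write points of the plane as $(x,y)$. Identify $\ell=(s,t)$ with the function $\ell(x)=sx+t$, and let $\mathcal L=[-2,2]\times[-4,4]$. For $\ell\in\mathcal L$ and $\|F\|_{C^\beta}\le1$, the function
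$$f_{\ell,F}=g\,\mathbf 1_{\{y<\ell(x)+F(x)\}}$$
belongs to $\mathcal E^\beta$.

Put $\varphi_n=g\bar\phi_n$, and let $\tilde\varphi_n(x,\xi)$ be its Fourier transform in $y$. Define
$$\mathcal Ru(s,t)=\iint u(x,\xi)e^{2\pi i\xi(sx+t)}\,dx\,d\xi.$$
Thus $\mathcal R\tilde\varphi_n$ is the Radon transform of $\varphi_n$ in slope–intercept coordinates. The Fourier transform of $\mathcal Ru$ at $(x\xi,\xi)$ is $u(x,\xi)/|\xi|$. Hence
$$\|\mathcal Ru\|_2^2=\iint|u|^2\frac{dx\,d\xi}{|\xi|},\qquad\mathcal R(u_1u_2)=\mathcal R(|\xi|u_1)*\mathcal Ru_2.\tag{15}$$

### 5.3 Straight edges force large ridge coefficients

Fix a Schwartz function $\psi\ne0$ with $\hat\psi$ supported in $1\le|\xi|\le2$. Put $h_\ell=g\cdot\lambda\psi(\lambda(\ell(x)-y))$ and
$$X_{n,\lambda}(\ell)=\langle h_\ell,\phi_n\rangle=\mathcal R\big(\hat\psi(\xi/\lambda)\tilde\varphi_n\big)(\ell).$$
Let $\mathcal L_0=[-1,1]\times[-t_0,t_0]$, with $t_0$ so small that $\|h_\ell\|_2^2\asymp\lambda$ on $\mathcal L_0$. For a small constant $c_0$, define
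$$T=c_0(\lambda/A)^{1/2},\qquad m_{n,\lambda}=\lambda\int_{\mathcal L_0}|X_{n,\lambda}|^2\,\mathbf 1_{\{|X_{n,\lambda}|>T\}}\,d\ell.$$
We claim that
$$m_{n,\lambda}\lesssim1,\qquad\sum_nm_{n,\lambda}\gtrsim\lambda^2.\tag{16}$$

The first bound follows from (15). For the second, approximate $\psi$ within $\varepsilon$ in $L^2(\mathbb R)$ by a compactly supported step function with $k$ jumps. Then $h_\ell$ is within $C\varepsilon\lambda^{1/2}$ of a combination of $k$ functions $f_{\ell',0}$ with coefficients $O_\varepsilon(\lambda)$. By (1), for $n\le N$,
$$\tau_{kn}(h_\ell,\Phi)^{1/2}\le C_\varepsilon\lambda(Dn^{-\beta})^{1/2}+C\varepsilon\lambda^{1/2}.$$
Fix $\varepsilon$ small, and then take $n=\lceil C'A\rceil$ with $C'$ large. It follows that $O(A)$ indices carry half of $\sum_n|X_{n,\lambda}(\ell)|^2\asymp\lambda$. If $c_0$ is small, the indices with $|X_{n,\lambda}(\ell)|>T$ therefore carry at least a quarter. Integrating over $\mathcal L_0$ proves (16).

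### 5.4 A random rough edge

Let $w\in C^{1,1}(\mathbb R)$ be supported in $[0,1]$, with $w''=1,-1,-1,1$ on the four successive quarters. Let $z$ be uniform in $[0,1]$. The intervals of level $M$ are $I=z+[j,j+1]/M$, $j\in\mathbb Z$. For any function $v$ write $v_I(x)=v(M(x-z)-j)$. With independent random signs $\sigma_I$, set
$$F=a\sum_MM^{-\beta}\sum_{I\text{ of level }M}\chi_I\sigma_Iw_I.$$
The amplitude $a$ and the switches $\chi_I\in\{0,1\}$ are defined as follows, with $a_0$ a small constant.

*If $\beta<2$,* take $a=a_0$ and $\chi_I=1$. Then
$$|F'(x+h)-F'(x)|\lesssim a_0\sum_M\min(M^{1-\beta},M^{2-\beta}|h|)\lesssim a_0|h|^{\beta-1}.$$

*If $\beta=2$,* take $a=a_0J^{-1/2}$. The functions $\sigma_{I'}(w'')_{I'}$, for the coarser intervals $I'\supsetneq I$, are constant on $I$ because $4\mid q$. Taken from coarse to fine, they are the steps of a simple random walk. Set $\chi_I=1$ exactly when this walk has stayed in $[-2\sqrt J,2\sqrt J]$. Then $F''/a$ is a stopped walk, so $|F''|\le a(2\sqrt J+1)\le3a_0$.

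In both cases $\|F\|_{C^\beta}\le1$, and $\lambda\|F\|_\infty\to0$ uniformly by (14). The probability $p_M=\mathbb P(\chi_I=1\mid z)$ depends only on the level, and $p_M\ge3/4$ by Kolmogorov's inequality.

Put $\epsilon^2=DN^{-\beta-1}$ and
$$\rho_n=\mathbb E\int_{\mathcal L}\min\big(|\langle f_{\ell,F},\phi_n\rangle|^2,\epsilon^2\big)\,d\ell.$$
By (3) and the definition of $D$,
$$\sum_n\rho_n\lesssim N\epsilon^2.\tag{17}$$

Fix a level $M$ and write $H=aM^{-\beta}$. For $I$ of this level, let $F_I^\pm$ be the restriction of $F$ to $I$ when $\sigma_I$ is set to $\pm1$. These functions depend on no sign of level $M$. Summing over the finer levels gives
$$F_I^+-F_I^-=2H\chi_I\big(w_I+O(q^{-\beta})\big),\tag{18}$$
with an absolute constant. Define
$$k_I(x,\xi)=\tfrac12\mathbf 1_I(x)\int_{F_I^-(x)}^{F_I^+(x)}e^{2\pi i\xi y}\,dy,\qquad Y_{n,I}=\mathcal R(k_I\tilde\varphi_n),\qquad S_{n,M}^2=\sum_I|Y_{n,I}|^2.$$
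Here and below, sums over $I$ run over level $M$. Note that $|k_I|\lesssim H$, and that
$$Y_{n,I}(\ell)=\tfrac12\int_I\int_{F^-_I(x)}^{F^+_I(x)}\varphi_n(x,\ell(x)+y)\,dy\,dx.$$
Conditionally on everything except the signs of level $M$, the coefficient $\langle f_{\ell,F},\phi_n\rangle$ equals a constant plus $\sum_I\sigma_IY_{n,I}(\ell)$. So (13) gives, for every $n$ and every level $M$,
$$\mathbb E\int_{\mathcal L}\min(S_{n,M}^2,\epsilon^2)\lesssim\rho_n.\tag{19}$$

Let $V_{n,M}=\mathbb E\int_{\mathcal L}S_{n,M}^2$. There is a constant $C_1$ such that for every $\mu\ge1$,
$$\#\{n:V_{n,M}>C_1H^2/\mu\}\lesssim\mu^2.\tag{20}$$
To see this, split $k_I$ at $|\xi|=\mu$. By (15), the high frequencies contribute $O(H^2/\mu)$ to each $V_{n,M}$. For fixed $\ell$, the low-frequency part of $Y_{n,I}(\ell)$ is the $n$th frame coefficient of a function of squared norm $O(H^2\mu/M)$. Only $O(M)$ intervals meet $[-1,1]$. So the low-frequency contributions sum over $n$ to $O(H^2\mu)$, and Chebyshev's inequality gives (20).

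### 5.5 The uncertainty principle

**Lemma 4.** Fix $C_2$. If $V_{n,M}\le C_2H^2/\lambda$, then
$$\rho_n\gtrsim\lambda^{-2}\min\big(\lambda H^2m_{n,\lambda},\ \epsilon^2M^2/A\big).$$

*Proof.* We reconstruct $X_{n,\lambda}$ from the $Y_{n,I}$. Choose a Schwartz function $v$ with $\hat v$ supported in $1\le|\xi|\le2$ and $\int vw=1$. This is possible because $\hat w$ is entire and not identically zero.

The law of the random grids and signs is translation invariant. Hence
$$\mathsf k(\xi)=\mathbb E\sum_Iv_I(x)k_I(x,\xi)$$
does not depend on $x$. For $|\xi|\le2\lambda$, (18) and $\lambda\|F\|_\infty\to0$ give
$$\mathsf k(\xi)=H\big(p_M+O(q^{-\beta})+o(1)\big),\qquad|\mathsf k^{(j)}(\xi)|\lesssim_jH\lambda^{-j}.$$
Fix $q$ so large that $|\mathsf k|\ge H/2$ there for all large $N$.

Put $u_I(x,\xi)=v_I(x)\hat\psi(\xi/\lambda)/\mathsf k(\xi)$. Then $\mathbb E\sum_Iu_Ik_I=\hat\psi(\xi/\lambda)$, so (15) gives
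$$X_{n,\lambda}=\mathbb E\sum_IK_I*Y_{n,I},\qquad K_I=\mathcal R(|\xi|u_I).\tag{21}$$
The convolutions make sense because $K_I$ is Schwartz and $Y_{n,I}$ is bounded.

We need two bounds for these kernels. First, $\sum_I|u_I|^2\lesssim H^{-2}$. So the map $(Z_I)\mapsto\sum K_I*Z_I$ has norm $O(1/H)$ from $L^2(\ell^2)$ to $L^2$.

Second,
$$K_I(s,t)=\frac{\lambda^2}H\int v_I(x)\Psi(\lambda(sx+t))\,dx,\qquad\hat\Psi(\xi)=\frac{H|\xi|\hat\psi(\xi)}{\mathsf k(\lambda\xi)},$$
where $\Psi$ is uniformly Schwartz. Comparing Fourier supports in $x$ shows that $K_I(s,t)=0$ unless $M/2\le\lambda|s|\le2M$. For such $s$, both factors in the integral are Schwartz bumps of width $\asymp1/M$. Therefore
$$|K_I(s,t)|\lesssim\frac{\lambda^2}{HM}\big(1+M\operatorname{dist}(I,-t/s)\big)^{-1},\qquad\sup_{s,t}\Big(\sum_I|K_I|^2\Big)^{1/2}\lesssim\frac{\lambda^2}{HM}.$$

Since $M/\lambda\to0$, formula (21) on $\mathcal L_0$ only uses $Y_{n,I}$ at slopes $|s|\le2$. At those slopes it vanishes for $|t|>4$. So we may replace $Y_{n,I}$ by $Y_{n,I}\mathbf 1_{\mathcal L}$.

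Split this function according to whether $S_{n,M}\le\epsilon$ or $S_{n,M}>\epsilon$. This gives $X_{n,\lambda}=X'+X''$ on $\mathcal L_0$. By the two kernel bounds, Cauchy–Schwarz and (19),
$$\|X'\|_2^2\lesssim\frac{\rho_n}{H^2},\qquad\|X''\|_\infty\lesssim\frac{\lambda^2}{HM}\,\mathbb E\int_{\mathcal L}S_{n,M}\mathbf 1_{\{S_{n,M}>\epsilon\}}\lesssim\frac{\lambda^2}{HM}\cdot\frac{(V_{n,M}\,\rho_n)^{1/2}}\epsilon.$$

If $\|X''\|_\infty\le T/2$, then $|X_{n,\lambda}|\le2|X'|$ wherever $|X_{n,\lambda}|>T$ in $\mathcal L_0$. Hence $m_{n,\lambda}\lesssim\lambda\rho_n/H^2$.

Otherwise, the hypothesis on $V_{n,M}$ gives $\lambda/A\lesssim\lambda^3\rho_n/(M^2\epsilon^2)$. These are the two stated alternatives. ∎

### 5.6 Conclusion

Put $\theta=1/(\beta+1)$ and $Q=(a^2/D^2)^\theta$. For a pair $(n,\lambda)$, write $m=m_{n,\lambda}$. Let $\bar m$ be the least number in $2^{\mathbb Z}$ that is at least $\max(m,J^{-2})$.

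Choose a level $M$, depending only on $(\lambda,\bar m)$, with
$$M^2\asymp NAQ\,\bar m^\theta.$$
Such a level exists, because this requires $M=N^{1/2+o(1)}\lambda^{1/(2\beta)}$, which lies inside the range of levels. Using $\lambda=A^\beta/D$, we find
$$\lambda H^2\bar m\asymp\epsilon^2M^2/A\asymp N\epsilon^2Q\,\bar m^\theta.\tag{22}$$

Call the pair *bad* if $V_{n,M}>C_1H^2/(c_1\lambda)$, where $c_1$ is a small constant. By (20), for each $\lambda$ and each value of $\bar m$ there are $O(c_1^2\lambda^2)$ bad pairs. The values of $\bar m$ are dyadic and bounded. So the bad pairs contribute $O(c_1^2\lambda^2)$ to $\sum_nm_{n,\lambda}$. Fix $c_1$ so small that (16) still holds after resetting $m_{n,\lambda}=0$ for all bad pairs.

Lemma 4, (22) and $\theta<1/2$ now give, for every pair,
$$\rho_n\gtrsim N\epsilon^2Q\,\lambda^{-2}m\,\bar m^{\theta-1}\gtrsim N\epsilon^2Q\,\lambda^{-2}\min(m^{1/2},Jm).$$
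Let $Z_n=\max_\lambda\lambda^{-2}\min(m_{n,\lambda}^{1/2},Jm_{n,\lambda})$. For each $\lambda$, either
$$\lambda^{-2}m_{n,\lambda}\le Z_n/J\qquad\text{or}\qquad\lambda^{-2}m_{n,\lambda}\le\min(C\lambda^{-2},\lambda^2Z_n^2).$$
Summing over the $O(J)$ dyadic scales gives $\sum_\lambda\lambda^{-2}m_{n,\lambda}\lesssim Z_n$. By (17) and (16),
$$N\epsilon^2\gtrsim\sum_n\rho_n\gtrsim N\epsilon^2Q\sum_\lambda\lambda^{-2}\sum_nm_{n,\lambda}\gtrsim N\epsilon^2Q\log N.$$

Thus $D^2\gtrsim a^2(\log N)^{\beta+1}$. For $\beta<2$ we have $a\asymp1$, so $D\gtrsim(\log N)^{(\beta+1)/2}$. For $\beta=2$ we have $a^2\asymp1/\log N$, so $D\gtrsim\log N$. This completes the proof of Theorem 2. ∎
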